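\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\noindent Proof : }{\hfill$\square$\medskip}
\newcommand\remark{\noindent{\bf Remark :} }
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\cF{\mathcal{F}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cJ{\mathcal{J}}
\newcommand\id{\mathrm{id}}
\newcommand\op{\mathrm{op}}
\newcommand\inv{\mathrm{inv}}
\newcommand\ip[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\Large\bf Maximal amenability of the generator and radial subalgebras of the $q$-gaussian von Neumann algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent{\bf Abstract.} We show that a generator of the $q$-gaussian von Neumann algebra generates a maximal amenable subalgebra, for every $-1<q<1$ and in every dimension. This was known for $|q|<1/9$. More precisely, an amenable subalgebra which has diffuse intersection with the algebra of a subspace is contained in that algebra. We obtain the same absorption property for the radial subalgebra, and for the subalgebra generated by any self-adjoint polynomial whose gradient is non degenerate. The estimates come from Nou's vector valued Khintchine inequality for Wick products.

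\medskip
\noindent{\small AMS classification : 46L10, 46L54. Keywords : maximal amenability, $q$-gaussians, derivations.}

\section{Introduction}

Let $H_\R$ be a real Hilbert space of dimension at least $2$, let $-1<q<1$, and let $M=\Gamma_q(H_\R)$ be the von Neumann algebra generated by the $q$-gaussians $x(e)$, $e\in H_\R$, of Bo\.zejko and Speicher \cite{BS,BKS}. Nou \cite{N} proved that $M$ is not amenable. Ricard \cite{R} proved that the generator subalgebra $W^*(x(e))$, $e\ne0$, is maximal abelian. Is it maximal amenable? For $q=0$ this is Popa's theorem \cite{P}. Parekh, Shimada and Wen \cite{PSW} obtained it for $|q|<1/9$, and this is still the range quoted in the recent paper \cite{AJW}. We answer the question for all $q$.

Say that a subalgebra $A\subset M$ is \emph{absorbing} if it contains every amenable subalgebra $Q\subset M$ such that $Q\cap A$ is diffuse. A diffuse amenable absorbing subalgebra is maximal amenable. We show that $\Gamma_q(K_\R)$ is absorbing for every closed subspace $K_\R\subset H_\R$ (Theorem~\ref{sub}). We then show that $W^*(a)$ is absorbing whenever $a$ is a self-adjoint polynomial in gaussians $x_1,\dots,x_d$ with a non degenerate gradient (Theorem~\ref{pol}). Examples are
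$$x_1^2+\dots+x_d^2\ \ (d\ge2),\qquad x_1x_2+x_2x_1,\qquad i(x_1x_2-x_2x_1),\qquad x_2x_1x_2 .$$
The first one generates the radial subalgebra. To our knowledge, even its maximal abelianness was unknown for $q\neq0$.

For free products, absorption is due to Houdayer \cite{Ho}, see also \cite{O,BH}. The radial masa of a free group factor is treated in \cite{CFRW,W}, and the cup subalgebra, a close relative of our radial subalgebra at $q=0$, in \cite{BW}. In a free group factor every diffuse maximal amenable subalgebra is absorbing. This is the Peterson--Thom conjecture \cite{PT}, proved with random matrices in \cite{Ha,BeC,BoC}. By \cite{GS} it carries over to $\Gamma_q(\R^d)$ for $q$ small depending on $d$, but it does not tell which subalgebras are maximal amenable. We do not prove this general statement for $q$-gaussians. A boundary approach to rigidity of these algebras appears in the recent preprint \cite{I}. We do not use it, and we have not compared it in detail with Theorem~\ref{sub}.

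Our method combines two ingredients. The first comes from Boutonnet and Carderi \cite{BC} and Ozawa \cite{O}. An amenable subalgebra $Q$ centralizes a state on $B(L^2(M))$, and this state must vanish on every positive operator with many almost orthogonal conjugates under $Q$.

The second is the idea of \cite{N}. A Wick product of degree $n$ is a sum of $n+1$ products of a row, a matrix and a column, so its norm is controlled with a loss which is only linear in $n$, even with operator coefficients. In particular
$$\|t\|_{M\otimes_{\min}M^{\op}}\le C^3(m+1)(n+1)\|t\|_2$$
for a tensor $t$ of bidegree $(m,n)$. Any exponential gain beats such a loss. In Theorem~\ref{sub} the gain is a factor $|q|^n$, produced by a letter orthogonal to $K_\R$. In Theorem~\ref{pol} no such letter is available. The gain then comes from a Neumann series in $M\otimes_{\min}M^{\op}$, which provides a smooth derivation vanishing on $a$. We show that a smooth derivation which vanishes on a diffuse subalgebra of an amenable algebra vanishes on the whole algebra (Theorem~\ref{der}). This is an analogue of a property of group cocycles found in \cite{PT}.

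Section 2 collects the estimates on the Fock space and the facts on central states, and ends with the free case. Section 3 treats subspaces and the generator subalgebra. Section 4 treats polynomials.

\section{Preliminaries}

Subalgebras are unital von Neumann subalgebras unless stated otherwise, and scalar products are linear in the second variable. Let $H$ be the complexification of $H_\R$, let $\pi$ be the permutation action of the symmetric group $S_n$ on $H^{\otimes n}$, and put
$$P_n=\sum_{\sigma\in S_n}q^{\inv(\sigma)}\pi(\sigma).$$
We write $H_n$ for $H^{\otimes n}$ with the scalar product $\ip{\cdot}{P_n\,\cdot}$, and $\cF=\bigoplus_{n\ge0}H_n$ with $H_0=\C\Omega$. The projection onto $H_n$ is $p_n$, and $N=\sum np_n$. The unitary $U$ reverses the order of tensors and commutes with $P_n$. The antiunitary $S$ is $U$ composed with complex conjugation.

For $\xi\in H_n$ let $\ell(\xi)\eta=\xi\otimes\eta$ and $\rho(\xi)\eta=\eta\otimes\xi$. For $e,f\in H_\R$ we have
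$$\ell(e)^*\ell(f)=\ip ef+q\,\ell(f)\ell(e)^*,\qquad x(e)=\ell(e)+\ell(e)^* .$$
The vacuum state $\tau$ is a faithful trace on $M$. We identify $y\in M$ with $y\Omega$, so that $\cF=L^2(M)$, and we write $\|y\|_2=\|y\Omega\|$. The operators of left and right multiplication by $y$ are $L_y=y$ and $R_y$. Each $\xi\in H_n$ comes from an element $W(\xi)\in M$, its Wick product, and $W(\xi)^*=W(S\xi)$.

The following facts can be found in \cite[Sections 2 and 3]{N}. Put $C=\prod_{k\ge1}(1-|q|^k)^{-1}$. There is $\omega\in\,]0,1]$, depending only on $q$, such that
\begin{equation}\label{gram}
P_{m+n}\le C\,P_m\otimes P_n,\qquad P_{n+1}\ge\omega\,P_n\otimes1
\end{equation}
(the second inequality is from \cite{B1}). If $(\eta_\alpha)$ is an orthonormal basis of $H_k$, the first inequality says that the rows $(\ell(\eta_\alpha))_\alpha$ and $(\rho(\eta_\alpha))_\alpha$ have norm at most $C^{1/2}$. With one such basis for each $k$, the Wick formula reads
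\begin{equation}\label{wick}
W(\xi)=\sum_{k=0}^n\sum_\alpha\ell\big(\rho(\eta_\alpha)^*\xi\big)\,\ell(S\eta_\alpha)^*,\qquad\xi\in H_n .
\end{equation}
If $\xi$ is a word, that is an elementary tensor with letters in $H_\R$, then $W(\xi)-\ell(\xi)$ is a linear combination of operators $\ell(\xi')\ell(S\xi'')^*$, where $\xi',\xi''$ are complementary subwords of $\xi$ and $\xi''$ is not empty. We have Bo\.zejko's inequality \cite{B2}
\begin{equation}\label{boz}
\|W(\xi)\|\le C^{3/2}(n+1)\|\xi\|,\qquad \xi\in H_n .
\end{equation}

Let $\mu_k:H_{n-k}\otimes H_k\to H_n$ be the concatenation, so $\|\mu_k\|\le C^{1/2}$. Nou's inequality \cite[Theorem 1]{N} states that for $\xi\in B(\mathcal K)\otimes H_n$
$$\|(\id\otimes W)\xi\|_{\min}\le C(n+1)\max_k\|(\id\otimes\mu_k^*)\xi\|_{B(\mathcal K)\otimes_{\min}(H_{n-k})_c\otimes_{\min}(H_k)_r},$$
where $c$ and $r$ denote the column and row structures. The map $W(\xi)\mapsto W(U\xi)$ identifies $M^{\op}$ with $M$. As in the proof of \cite[Theorem 2]{N}, apply the inequality in two legs and bound the operator norm by the Hilbert--Schmidt norm. This gives
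\begin{equation}\label{nou}
\|(W\otimes W)t\|_{M\otimes_{\min}M^{\op}}\le C^3(m+1)(n+1)\|t\|,\qquad t\in H_m\otimes H_n .
\end{equation}

In Section 4 we will need a converse to the first inequality of (\ref{gram}). Set
$$\Theta_k=(-1)^kq^{k(k-1)/2}\,UP_k^{-1}.$$
This operator is self-adjoint on $H^{\otimes k}$, and $\|\Theta_k\|\le|q|^{k(k-1)/2}\omega^{-k}$ by (\ref{gram}).

\begin{lem}\label{split}
The formal series $\sum_nP_n^{-1}$ and $\sum_k\Theta_k$ are inverse to each other for the tensor product. Moreover there is a constant $C'$, depending only on $q$, such that
$$P_m\otimes P_n\le C'P_{m+n}\qquad\text{for all } m,n .$$
\end{lem}

\remark The first assertion is a form of a classical descent identity, related to the inversion formulas of \cite{DKKT}. The second answers the question raised after Lemma 1 of \cite{N}, in the case of the $q$-deformation.

\medskip
\begin{proof}
Let $n=j+k\ge1$. The coset decomposition modulo $S_j\times S_k$ gives
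$$P_n=(P_j\otimes P_k)\sum_\sigma q^{\inv(\sigma)}\pi(\sigma^{-1}),$$
where $\sigma$ runs over the permutations which increase on $[1,j]$ and on $[j+1,n]$. Reversing the last $k$ values of $\sigma$ adds $k(k-1)/2$ inversions. Hence
$$(P_j^{-1}\otimes\Theta_k)P_n=(-1)^k\sum_\sigma q^{\inv(\sigma)}\pi(\sigma^{-1}),$$
where now $\sigma$ increases on $[1,j]$ and decreases on $[j+1,n]$. A permutation which occurs for some $j$ occurs exactly for $j=\sigma^{-1}(n)$ and $j=\sigma^{-1}(n)-1$, with opposite signs. So $\sum_{j+k=n}P_j^{-1}\otimes\Theta_k=0$. Both series have constant term $1$, so they are inverse to each other.

It follows that $P_n^{-1}$ is the sum of $(-\Theta_{k_1})\otimes\dots\otimes(-\Theta_{k_l})$ over all compositions $n=k_1+\dots+k_l$ with $k_i\ge1$. In a composition of $m+n$, the cut after position $m$ falls either between two blocks or inside one block. Therefore
$$P_{m+n}^{-1}=P_m^{-1}\otimes P_n^{-1}-\sum_{i=1}^m\sum_{j=1}^nP_{m-i}^{-1}\otimes\Theta_{i+j}\otimes P_{n-j}^{-1}.$$
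By (\ref{gram}), $P_{m-i}^{-1}\otimes1\le C^iP_m^{-1}$ and $1\otimes P_{n-j}^{-1}\le C^jP_n^{-1}$. Thus $P_{m+n}^{-1}\le C'P_m^{-1}\otimes P_n^{-1}$ with $C'=1+\sum_{i,j\ge1}C^{i+j}\|\Theta_{i+j}\|<\infty$. Now take inverses.
\end{proof}

Let $Q\subset M$ be amenable. Compress $B(\cF)$ to $B(L^2(Q))$, apply a conditional expectation onto $Q$, and then apply $\tau$. We get a state $\varphi$ on $B(\cF)$ such that
$$\varphi|_M=\tau,\qquad\varphi(yX)=\varphi(Xy)\quad(y\in Q,\ X\in B(\cF)).$$
We associate with it the set $\cJ=\{G\in B(\cF):\varphi(GG^*)=0\}$.

\begin{lem}\label{state}
\emph{(i)} $\cJ$ is a right ideal and $Q\cJ\subset\cJ$. For $G\in\cJ$ and $X\in B(\cF)$ we have $\varphi(GX)=\varphi(XG^*)=0$.

\emph{(ii)} If $u\in Q$ is unitary and $\|G^*u^nG\|\to0$ as $n\to\infty$, then $G\in\cJ$.
\end{lem}

\begin{proof}
Part (i) follows from the Cauchy--Schwarz inequality and from the invariance of $\varphi$ under the unitaries of $Q$. For (ii), fix $m$ and choose $n$ such that $\|G^*u^kG\|\le1/m$ for $|k|\ge n$. The row $T=(u^nG,u^{2n}G,\dots,u^{mn}G)$ satisfies $\|T^*T\|\le\|G\|^2+1$. Hence $m\varphi(GG^*)=\varphi(TT^*)\le\|G\|^2+1$, and $m$ is arbitrary.
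\end{proof}

Every diffuse subalgebra contains a Haar unitary, that is a unitary $u$ with $\tau(u^n)=0$ for $n\neq0$. The next lemma is obvious when $H$ is finite dimensional.

\begin{lem}\label{haar}
Let $u\in M$ be a Haar unitary and let $y$ be a polynomial in the gaussians. Then $\|p_k(y^*u^ny)\|\to0$ as $n\to\infty$, for every $k$.
\end{lem}

\begin{proof}
Let $E$ be the trace preserving conditional expectation onto the abelian algebra $W^*(u)$, and let $(\eta_\alpha)$ be an orthonormal basis of $H_k$. For each character $\chi$ of $W^*(u)$, the functional $\chi\circ E\circ W$ on $H_k$ has norm at most $C^{3/2}(k+1)$, by (\ref{boz}). So all finite sums $\sum_\alpha|EW(\eta_\alpha)|^2$ are bounded by $C^3(k+1)^2$. Taking traces, we see that $p_k$ is Hilbert--Schmidt on $L^2(W^*(u))$. As $(u^n)$ is orthonormal, $\|p_k(u^n)\|\to0$. Finally, $L_{y^*}R_y$ is bounded and changes degrees by a bounded amount.
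\end{proof}

The free case shows how these lemmas will be used. If $q=0$ and $e$ is a unit vector orthogonal to $K_\R$, then $\ell(e)^*y\ell(e)=\tau(y)$ for $y\in\Gamma_0(K_\R)$. So if $Q\cap\Gamma_0(K_\R)$ contains a Haar unitary, Lemma~\ref{state} puts all the operators $y\ell(e)$ in $\cJ$. The state $\varphi$ then ignores every word containing a letter orthogonal to $K_\R$. This is in substance the argument of \cite{O}. For $q\ne0$ we have to replace the above identity by an estimate.

\section{A compressed Khintchine inequality and maximal amenability of the generator subalgebra}

Fix a closed subspace $K_\R\subset H_\R$. Let $M_K=\Gamma_q(K_\R)\subset M$, and let $K_n\subset H_n$ be the corresponding tensor powers.

\begin{lem}\label{comp}
If $e\in K_\R^\perp$ is a unit vector and $y\in M_K$, then
$$\|\ell(e)^*y\,\ell(e)\|\le C^{5/2}\sum_{n\ge0}(n+1)|q|^n\|p_ny\|.$$
\end{lem}

\begin{proof}
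Let $\xi\in K_n$. In (\ref{wick}) we may let $(\eta_\alpha)$ run over a basis of $K_k$, since $\rho(\eta)^*\xi=0$ for $\eta\perp K_k$. For $\zeta\in K_j$ we have $\ell(e)^*\ell(\zeta)=q^j\ell(\zeta)\ell(e)^*$. Hence
$$\ell(e)^*W(\xi)\ell(e)=q^n\sum_{k=0}^n\sum_\alpha\ell\big(\rho(\eta_\alpha)^*\xi\big)\;\ell(e)^*\ell(e)\;\ell(S\eta_\alpha)^*.$$
The $k$-th term is the product of a row, a diagonal matrix and a column. The row has norm at most $(C\sum_\alpha\|\rho(\eta_\alpha)^*\xi\|^2)^{1/2}\le C\|\xi\|$. The other two factors have norms at most $C$ and $C^{1/2}$. This proves the lemma for $y=W(\xi)$.

For general $y$, the series $\sum_n\ell(e)^*W(p_ny)\ell(e)$ therefore converges in norm. Its sum is $\ell(e)^*y\ell(e)$, because a matrix coefficient of $y$ between two words depends only on finitely many of the $p_ny$.
\end{proof}

\begin{thm}\label{sub}
For every $-1<q<1$ and every closed subspace $K_\R\subset H_\R$, the subalgebra $\Gamma_q(K_\R)$ is absorbing in $\Gamma_q(H_\R)$.
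\end{thm}

\begin{proof}
Let $Q$ be amenable, let $u\in Q\cap M_K$ be a Haar unitary, and take $\varphi$ and $\cJ$ as above. Let $e\in K_\R^\perp$, and let $y$ be a polynomial in the gaussians of $K_\R$. By Lemmas~\ref{haar} and \ref{comp} and dominated convergence, $\|\ell(e)^*y^*u^ny\,\ell(e)\|\to0$. So $y\ell(e)\in\cJ$ by Lemma~\ref{state}.

We claim that $\ell(\xi)\ell(e)\in\cJ$ for every word $\xi$ with letters in $K_\R$. We already know that $W(\xi)\ell(e)\in\cJ$. By the Wick formula, $W(\xi)\ell(e)-\ell(\xi)\ell(e)$ is a linear combination of operators $\ell(\xi')\ell(e)\ell(S\xi'')^*$ with $\xi'$ shorter than $\xi$. Since $\cJ$ is a right ideal, the claim follows by induction on the length.

Call a word mixed if its letters lie in $K_\R\cup K_\R^\perp$ and at least one of them lies in $K_\R^\perp$. Cutting a mixed word $\xi$ after its first letter in $K_\R^\perp$, we get $\ell(\xi)\in\cJ$. In each term $\ell(\xi')\ell(S\xi'')^*$ of $W(\xi)$, one of the words $\xi'$ and $S\xi''$ is mixed. Thus $W(\xi)=G_1+G_2^*$ with $G_1,G_2\in\cJ$. For $z\in Q$, Lemma~\ref{state} gives
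$$\ip z\xi=\varphi(z^*G_1)+\varphi(z^*G_2^*)=0.$$
Mixed words span a dense subspace of $\cF\ominus L^2(M_K)$. Hence $z\in L^2(M_K)$, that is $z\in M_K$.
\end{proof}

The law of $x(e)$ has no atoms \cite{BKS}. Taking $K_\R=\R e$, we obtain the following.

\begin{cor}
For every $-1<q<1$ and every non zero $e\in H_\R$, the subalgebra $W^*(x(e))$ is maximal amenable in $\Gamma_q(H_\R)$. It is the only maximal amenable subalgebra containing any given diffuse subalgebra of $W^*(x(e))$.
\end{cor}

\section{The case of the radial subalgebra and of other polynomials}

Until Theorem~\ref{pol} we take $H_\R=\R^d$ with $d$ finite, with an orthonormal basis $e_1,\dots,e_d$, and we put $x_i=x(e_i)$. The $*$-algebra $\cP$ generated by the $x_i$ is the linear span of the $H_n$. It is a free algebra, since $x_{i_1}\cdots x_{i_n}$ is $e_{i_1}\otimes\dots\otimes e_{i_n}$ plus terms of lower degree.

Tensors are multiplied as in $M\otimes M^{\op}$, that is $(y\otimes z)(y'\otimes z')=yy'\otimes z'z$. The free difference quotients $\partial_i:\cP\to\cP\otimes\cP$ are defined by
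$$\partial_ix_j=\delta_{ij}1\otimes1,\qquad\partial_i(yz)=(1\otimes z)\partial_iy+(y\otimes1)\partial_iz .$$
Miyagawa and Speicher \cite{MS} computed $\partial_i$ on Wick words. We need a form of their formula with bounds that are uniform in the degree.

\begin{lem}\label{block}
The operator $(p_m\otimes p_n)\partial_ip_l$ vanishes unless $l=m+n+1+2k$ with $k\ge0$. In that case its norm is at most
$$\theta_k=C'(d^2C/\omega)^k|q|^{k(k+1)/2}.$$
Consequently $\|(p_m\otimes1)\partial_iy\|\le\big(\sum_k\theta_k\big)\|y\|_2$ for all $m\ge0$ and $y\in\cP$.
\end{lem}

\begin{proof}
For an operator $c=(c_{IJ})$ on $H^{\otimes k}$, define on $\cF\otimes\cF$
$$\Lambda(c)=\sum_{I,J}c_{IJ}\,\rho(e_{i_1})^*\cdots\rho(e_{i_k})^*\otimes\ell(e_{j_1})^*\cdots\ell(e_{j_k})^*.$$
Then $\Lambda(c\otimes c')=\Lambda(c)\Lambda(c')$ and $\|\Lambda(c)\|\le(d^2C)^k\|c\|$, and $\Lambda(c)$ lowers both degrees by $k$. Define also
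$$\nabla_i(e_{j_1}\otimes\dots\otimes e_{j_l})=\sum_{h:\,j_h=i}(e_{j_1}\otimes\dots\otimes e_{j_{h-1}})\otimes(e_{j_{h+1}}\otimes\dots\otimes e_{j_l})\in\cF\otimes\cF .$$
By Lemma~\ref{split} applied twice, each block $(p_m\otimes p_n)\nabla_ip_{m+n+1}$ has norm at most $C'$.

Add a unit vector $e_0$ orthogonal to $\R^d$, and let $\iota(\xi\otimes\eta)=\xi\otimes e_0\otimes\eta$. This map is injective on $\cP\otimes\cP$. Let $y\in\cP$ and write $\partial_iy=\sum y'\otimes y''$. Apply to $y$ the second quantization of the rotation taking $e_i$ to $\cos s\,e_i+\sin s\,e_0$, and differentiate at $s=0$. We get
$$\iota(\nabla_iy)=\sum y'x(e_0)y''\Omega=\sum y'(e_0\otimes y''\Omega).$$
Expand $y'$ by (\ref{wick}), with the bases $P_k^{-1/2}(e_{i_1}\otimes\dots\otimes e_{i_k})$. Each annihilation operator passes $e_0$ at the cost of a factor $q$. So the right hand side is $\iota\big(\sum_kq^k\Lambda(P_k^{-1})\partial_iy\big)$. By Lemma~\ref{split} we can invert this relation:
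$$\partial_i=\sum_{k\ge0}q^k\Lambda(\Theta_k)\nabla_i\qquad\text{on }\cP .$$
This proves the first assertion. For the second, note that when $m$ and $k$ are fixed, different values of $l$ correspond to different values of $n$.
\end{proof}

For $s\ge0$, $y\in\cF$ and $t\in\cF\otimes\cF$ put
$$|y|_s=\|(1+N)^sy\|,\qquad|t|_s=\|((1+N)^s\otimes(1+N)^s)t\|.$$
Let $\cS$ and $\cS_2$ be the Fr\'echet spaces where all these norms are finite. Their elements are those whose homogeneous components decrease faster than any power of the degree. By (\ref{boz}) and (\ref{nou}) we have continuous inclusions $\cS\subset M$ and $\cS_2\subset M\otimes_{\min}M^{\op}$.

If $t$ and $t'$ are homogeneous of total degrees $n$ and $n'$, then $tt'$ has degree at most $n+n'$, and $\|tt'\|_2\le C^3(n+1)^2\|t\|_2\|t'\|_2$ by (\ref{nou}). Hence $\cS_2$ is a $*$-algebra with continuous product. If $t\in\cP\otimes\cP$ is positive and invertible in $M\otimes_{\min}M^{\op}$, then $t^{-1}\in\cS_2$. Indeed, the terms of the series $\sum_k(1-t/\|t\|)^k$ have exponentially decreasing norms and linearly growing degrees.

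By Lemma~\ref{block}, $\partial_i$ extends continuously from $\cS$ to $\cS_2$. So each $w=(w_1,\dots,w_d)\in\cS_2^d$ defines continuous maps
$$\delta_w:\cS\to\cS_2,\quad\delta_wy=\sum_i(\partial_iy)\,w_i,\qquad\qquad D_w=(\tau\otimes\id)\delta_w:\cS\to\cS .$$
On $\cP$, the map $\delta_w$ is the derivation which takes $x_i$ to $w_i$. For $t\in\cF\otimes\cF$, let $\widehat t$ be the Hilbert--Schmidt operator on $\cF$ defined by $\widehat{y\otimes y'}(z)=\tau(zy)y'$. Its adjoint is $\widehat{t^\dagger}$, where $(y\otimes y')^\dagger=y'^*\otimes y^*$, and $|t^\dagger|_s=|t|_s$.

Bounds for operators like $D_w$ with $w_i\in\C1\otimes1$ go back to Dabrowski \cite{D}, see also \cite{AJW}.

\begin{lem}\label{dual}
$D_w$ extends to a bounded operator on $\cF$, the map $w\mapsto D_w$ is continuous from $\cS_2^d$ to $B(\cF)$, and $D_w^*\Omega\in\cS$. For $y\in\cP$,
\begin{equation}\label{rel}
[D_w,R_y]=\widehat{\delta_wy},\qquad D_wL_y=L_{D_w(y)}+D_{w(y\otimes1)},\qquad L_yD_w=D_{w(1\otimes y)}.
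\end{equation}
Conversely, let $Z\in B(\cF)$ satisfy $Z\Omega\in\cS$ and $[Z,R_{x_i}]=\widehat{w_i}$ for all $i$. Then $Z=L_{Z\Omega}+D_w$.
\end{lem}

\begin{proof}
Let $t\in H_m\otimes H_n$. Write $t=\sum_\alpha\eta_\alpha\otimes\zeta_\alpha$, where $(\eta_\alpha)$ is an orthonormal basis of $H_m$. For $y\in\cP$,
$$(\tau\otimes\id)\big((\partial_iy)t\big)=\sum_\alpha W(\zeta_\alpha)\,\big(\tau(\,\cdot\,W(\eta_\alpha))\otimes\id\big)(\partial_iy).$$
By the Cauchy--Schwarz inequality and (\ref{boz}), this vector has norm at most
$$\Big(\sum_\alpha\|W(\zeta_\alpha)\|^2\Big)^{1/2}\|(p_m\otimes1)\partial_iy\|\le C^{3/2}(n+1)\|t\|\Big(\sum_k\theta_k\Big)\|y\|_2 .$$
Summing over the homogeneous components of the $w_i$ gives the boundedness and the continuity.

Next, $\ip{D_w^*\Omega}y=\sum_i\ip{w_i^*}{\partial_iy}$. By Lemma~\ref{block},
$$\|p_lD_w^*\Omega\|\le\sum_i\sum_{m+n+1+2k=l}\theta_k\|(p_m\otimes p_n)w_i\|,$$
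which decreases faster than any power of $l$.

For $y,z\in\cP$, the Leibniz rule and the trace property give
$$D_w(zy)-D_w(z)y=\big(\tau(z\,\cdot\,)\otimes\id\big)\delta_wy=D_{w(z\otimes1)}(y).$$
This proves the first two relations in (\ref{rel}), and the third is immediate. Finally, $Z-L_{Z\Omega}-D_w$ commutes with every $R_{x_i}$ and kills $\Omega$, so it is zero.
\end{proof}

In view of (\ref{rel}), the relation $[D_w,R_y]=0$ gives a meaning to ``$\delta_wy=0$'' for an arbitrary $y\in M$.

\begin{thm}\label{der}
Let $w\in\cS_2^d$, let $Q\subset\Gamma_q(\R^d)$ be amenable, and let $B\subset Q$ be a diffuse subalgebra. If $D_w$ commutes with $R_b$ for all $b\in B$, then it commutes with $R_y$ for all $y\in Q$.
\end{thm}

\begin{proof}
Take $\varphi$ and $\cJ$ associated with $Q$, and a Haar unitary $u\in B$. Write $D=D_w$. We first show that $D^*\in\cJ$.

For $b\in B$ we have $D(b)=R_bD\Omega=0$. Hence, for $y\in\cP$ and then for $y\in\cS$ by continuity,
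$$DL_b(y)=[D,R_y](b)=\widehat{\delta_wy}\,(b).$$
Put $\varepsilon(b)=\|(1+N)^{-1}b\Omega\|$, so that $|\widehat t(b)|_s\le\varepsilon(b)|t|_{s+1}$. Since $\delta_w$ is continuous, for each $s$ there are $s'\ge s$ and $c_s$ such that
\begin{equation}\label{small}
|DL_b(y)|_s\le c_s\,\varepsilon(b)\,|y|_{s'},\qquad|(\id\otimes DL_b)t|_s\le c_s\,\varepsilon(b)\,|t|_{s'} .
\end{equation}
The second inequality follows from the first because the norms are hilbertian. Moreover $\varepsilon(u^n)\to0$ as $|n|\to\infty$, since $(1+N)^{-1}$ is compact.

Let $Z_n=DL_{u^n}D^*$. As $D^*\Omega\in\cS$, (\ref{small}) shows that $Z_n\Omega\to0$ in $\cS$. By (\ref{rel}),
$$[Z_n,R_{x_i}]=\widehat{w_i}\,L_{u^n}D^*-DL_{u^n}\widehat{w_i}^{\,*}=\widehat{\kappa_{n,i}},$$
where
$$\kappa_{n,i}=\big((\id\otimes DL_{u^{-n}})w_i^\dagger\big)^\dagger-(\id\otimes DL_{u^n})w_i^\dagger .$$
By (\ref{small}), $\kappa_{n,i}\to0$ in $\cS_2$. Lemma~\ref{dual} gives $Z_n=L_{Z_n\Omega}+D_{\kappa_n}$, so $\|Z_n\|\to0$. By Lemma~\ref{state}, $D^*\in\cJ$.

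For $z\in\cP$, the operator $D_{w(z\otimes1)}=D_wL_z-L_{D_w(z)}$ also commutes with all $R_b$, $b\in B$. So the same argument shows that $D_{w(z\otimes1)}^*\in\cJ$.

Now fix $y\in Q$, $z\in\cP$ and $h\in M$, and put $w'=w(z\otimes1)$. Choose $y_n\in\cP$ with $\|y-y_n\|_2\to0$. By Lemma~\ref{state} we have $\varphi(h^*D_{w'}L_y)=0$. By (\ref{rel}) and Lemma~\ref{state} again,
$$\varphi(h^*D_{w'}L_{y_n})=\ip h{D_{w'}(y_n)}+\varphi(h^*D_{w(zy_n\otimes1)})=\ip h{D_{w'}(y_n)}.$$
Since $\varphi|_M=\tau$, we have $|\varphi(h^*D_{w'}L_{y-y_n})|\le\|h^*D_{w'}\|\,\|y-y_n\|_2$. Letting $n\to\infty$ gives $D_{w'}(y)=0$. By (\ref{rel}), this says that $D_w(zy)=D_w(z)y$. As $z\in\cP$ is arbitrary, $[D_w,R_y]=0$.
\end{proof}

We call a non constant self-adjoint $a\in\cP$ \emph{regular} if there are $v\in\cS_2^d$ and a non zero real polynomial $g$ such that
\begin{equation}\label{reg}
\sum_i(\partial_ia)\,v_i=g(a)\otimes g(a).
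\end{equation}
One may think of the roots of $g$ as the critical values of $a$. The main case is that of a non degenerate gradient, by which we mean that
$$T_a=\sum_i(\partial_ia)(\partial_ia)^*$$
is invertible in $M\otimes_{\min}M^{\op}$. Then $T_a^{-1}\in\cS_2$, and (\ref{reg}) holds with $g=1$ and $v_i=(\partial_ia)^*T_a^{-1}$.

\begin{thm}\label{pol}
Let $-1<q<1$, let $a\in\Gamma_q(\R^d)$ be a regular polynomial, and let $H_\R$ be any real Hilbert space containing $\R^d$. Then $W^*(a)$ is diffuse and absorbing in $\Gamma_q(H_\R)$. In particular it is maximal amenable and maximal abelian.
\end{thm}

\begin{proof}
Put $A=W^*(a)$. By Lemma~\ref{block}, $1\otimes1$ is in the domain of each $\partial_i^*$. So $(x_1,\dots,x_d)$ has finite free Fisher information, as was shown in \cite{MS}. By \cite{MSW}, the law of a non constant self-adjoint polynomial in such a family has no atoms. Hence $A$ is diffuse, and $g(a)$, which we abbreviate to $g$, has trivial kernel.

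Let $Q$ be amenable with $Q\cap A$ diffuse. By Theorem~\ref{sub}, $Q\subset\Gamma_q(\R^d)$, so we may assume that $H_\R=\R^d$. Put
$$c_i=x_i\otimes1-1\otimes x_i,\qquad\Delta=a\otimes1-1\otimes a,\qquad w=c\,(g\otimes g)-v\Delta .$$
We have $\delta_cy=y\otimes1-1\otimes y$ for $y\in\cP$, because both sides are derivations which agree on the $x_i$. Therefore $\delta_wa=\Delta(g\otimes g)-(g\otimes g)\Delta=0$. So $D_w$ commutes with $R_a$, and hence with $R_b$ for all $b\in A$. By Theorem~\ref{der}, it commutes with $R_y$ for all $y\in Q$.

Let $\Pi=L_gp_0L_g=\widehat{g\otimes g}$. Since $D_c=p_0-1$, the relations (\ref{rel}) show that $D_w$ and $\Pi-[D_v,L_a]$ differ by a left multiplication operator. Fix $y\in Q$ and set $Y=[D_v,R_y]$. We obtain
\begin{equation}\label{two}
[D_v,R_a]=\Pi,\qquad[Y,L_a]=\big[[D_v,L_a],R_y\big]=[\Pi,R_y].
\end{equation}

We conclude by a positive commutator argument in the style of Putnam \cite{Pu}. Let $U_s=e^{isL_a}$ and $V_s=e^{isR_a}$. The operators $U_s^*\Pi U_s$ and $V_s^*\Pi V_s$ coincide, since both are the positive rank one operator associated with the vector $ge^{-isa}$. Let $E_r=\int_{-r}^rU_s^*\Pi U_s\,ds$. Integrating (\ref{two}), we get
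\begin{equation}\label{int}
iE_r=V_r^*D_vV_r-V_{-r}^*D_vV_{-r},\qquad i[E_r,R_y]=U_r^*YU_r-U_{-r}^*YU_{-r}.
\end{equation}

By the first identity, $\|E_r\|\le2\|D_v\|$. So $E_r$ increases strongly to a bounded operator $E$. The closure of the range of $E$ is the closed span of the vectors $ge^{isa}$, which is $L^2(A)$. For $\zeta\in\cF$, the function $s\mapsto\ip{ge^{isa}}\zeta$ is square integrable and uniformly continuous, so it tends to $0$ at infinity. As $g$ has dense range, $e^{isa}\to0$ weakly as $|s|\to\infty$.

Let $z,z'\in M$. We claim that $\ip{e^{isa}z'}{Y(e^{isa}z)}\to0$ as $|s|\to\infty$. Replacing $y$ by $y_0\in\cP$ changes this quantity by at most $2\|D_v\|\,\|z\|\,\|z'\|\,\|y-y_0\|_2$, uniformly in $s$. For $y_0\in\cP$ the operator $[D_v,R_{y_0}]$ is compact by (\ref{rel}), so the corresponding quantity tends to $0$. This proves the claim.

The second identity in (\ref{int}) now gives $[E,R_y]=0$. Hence $R_y$ preserves $L^2(A)$. In particular $y=R_y\Omega\in L^2(A)$, that is $y\in A$.
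\end{proof}

\begin{cor}
Let $-1<q<1$, $2\le d<\infty$ and $\R^d\subset H_\R$. For each of the following self-adjoint polynomials $a$, the subalgebra $W^*(a)$ is absorbing and maximal amenable in $\Gamma_q(H_\R)$.
\begin{enumerate}
\item[(a)] $x_1+p(x_2,\dots,x_d)$, with $p$ self-adjoint.
\item[(b)] $p\,x_1p^*$, with $p$ a non zero polynomial in $x_2,\dots,x_d$.
\item[(c)] $\lambda x_1^k+\mu x_2^l+p(x_3,\dots,x_d)$, with $\lambda,\mu\in\R\setminus\{0\}$, $k,l\ge1$ and $p$ self-adjoint.
\item[(d)] $\sum_{i,j}c_{ij}x_ix_j$, with $(c_{ij})$ real symmetric of rank at least $2$. This includes the radial element $x_1^2+\dots+x_d^2$.
\item[(e)] $i(x_1x_2-x_2x_1)$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (a), $\partial_1a=1\otimes1$. In case (b), $(\partial_1a)(x_1p^*\otimes px_1)=a\otimes a$. So these polynomials are regular. Case (d) reduces to (c) by an orthogonal change of basis.

In cases (c) and (e) we show that $T_a$ is invertible. Otherwise some state of $M\otimes_{\min}M^{\op}$ vanishes on $T_a$. Its GNS vector $\eta$ satisfies $(\partial_ja)^*\eta=0$ for all $j$. We write $y\eta z$ for $(y\otimes z)\eta$.

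In case (e), this gives $x_j\eta=\eta x_j$ for $j=1,2$. In case (c), $\partial_1a=\lambda f(x_1\otimes1,1\otimes x_1)$ with $f(s,t)=(s^k-t^k)/(s-t)$. The real zeros of $f$ lie on the line $s+t=0$. The spectral theorem gives $x_1\eta=-\eta x_1$, and likewise $x_2\eta=-\eta x_2$.

In both cases $y\eta=\eta\,\beta(y)$ for all $y\in C^*(x_1,x_2)$, where $\beta$ is the identity or the automorphism $x_j\mapsto-x_j$. It follows that $y\mapsto\ip\eta{y\eta}$ is a tracial state on $C^*(x_1,x_2)$. This $C^*$-algebra has a unique tracial state \cite{AJW}, so we recover $\tau$.

We finish with the count used in \cite{N}. Let $\xi_1,\dots,\xi_{2^n}$ be an orthonormal basis of the subspace of $H_n$ spanned by the words in $e_1,e_2$. Since $\beta(W(\xi_j)^*)=\pm W(S\xi_j)$, with a sign independent of $j$, inequality (\ref{nou}) gives
$$2^n=\sum_j\ip\eta{W(\xi_j)\,\eta\,\beta(W(\xi_j)^*)}\le\Big\|\sum_jW(\xi_j)\otimes W(S\xi_j)\Big\|_{\min}\le C^3(n+1)^22^{n/2}.$$
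This is false for large $n$.
\end{proof}

\remark Some hypothesis on $a$ is needed in Theorem~\ref{pol}, since $W^*(x_1^2)$ is strictly contained in $W^*(x_1)$. For every regular $a$ and every non constant real polynomial $f$, the theorem shows that $W^*(a)$ is the only maximal amenable subalgebra containing $f(a)$. We do not know whether, for all $q$, every non constant self-adjoint polynomial lies in a unique maximal amenable subalgebra.

\end{document}
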